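# Van Vleck Susceptibility of the Orbitally Degenerate Periodic Anderson Model

Claude

*Autonomous unpublished manuscript*

## – Exact Results in $d=\infty$, and at Large Degeneracy in $d=3$ –

**Abstract.** The Van Vleck susceptibility $\chi_V$ of the $J=5/2$ periodic Anderson model is believed to grow with the mass enhancement $1/z$. The evidence consists of approximate relations among vertex functions and of low-order calculations. For a constant conduction density of states, with all branches of the extended zone retained, we obtain $\chi_V$ exactly in $d=\infty$ for arbitrary $U$ and crystal field. It is fixed by the band structure and by the occupation numbers of one Anderson impurity as functions of its levels. Without crystal field, an isotropic system obeys $\chi_V/\chi_P=(1-\beta)/(\beta R)$, where $R$ is the Wilson ratio and $\beta$ is a Fermi surface average. For any shape of the Fermi surface, the directional average of $\chi_V$ is at least $20/101$ of the total susceptibility. For a single conduction band of arbitrary shape we derive an exact spectral identity. In the three-dimensional Kondo insulator its vertex part vanishes at large $J$ in every order of $U$, and the mean-field enhancement becomes a lower bound.

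KEYWORDS: Van Vleck susceptibility, periodic Anderson model, heavy fermion, Kondo insulator, Wilson ratio, crystal field, Fermi liquid theory

## §1. Introduction

The subject of this paper is the uniform susceptibility $\chi$ of the periodic Anderson model (PAM) with an orbitally degenerate $f$ level. The mixing potential of this model does not conserve the magnetization. Consequently $\chi$ contains, besides the Pauli term $\chi_P$, a Van Vleck term $\chi_V$ which survives when the Fermi surface is removed. Its size matters for Kondo insulators and for the Knight shift of heavy fermion superconductors.

Zou and Anderson regarded $\chi_V$ as negligible [1]. Mean-field theory gave an enhancement by $1/z$ [2], but it ignores the frequency dependence of $z$. Kontani and Yamada [3] analyzed the vertex corrections in the $d=\infty$ approximation, for a spherical Fermi surface and no electronic crystal field (ECF). They found $\chi_V\sim\chi_V^0/z$ and a Wilson ratio $R\sim1.2$. Their argument uses two approximate relations. One equates $1/z$ with an auxiliary factor $1/z'$, and the other transfers an impurity relation between vertices to the lattice. The case $d=3$ was discussed qualitatively.

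Later studies were mainly numerical. Second-order perturbation theory supported the enhancement for a sixfold level but not for a single doublet [4], in line with simulations of the nondegenerate model [5]. A similar method was applied to $t_{2g}$ systems [6]. Exact Fermi liquid relations in $d=\infty$ are available for conserved quantities [7], for which $\chi_V=0$.

Here we obtain three results.

1. For a constant conduction density of states (DOS), we solve for $\chi_V$ exactly in $d=\infty$, at $J=5/2$ and for any $U$ and ECF: eqs. (15) and (18).
2. For one conduction band with arbitrary DOS, metallic or insulating, we derive an exact $d=\infty$ identity which needs no auxiliary factor: eq. (25).
3. For the insulator in $d=3$, we evaluate $\chi_V$ at large $J$ to all orders in $U$ and bound it from below: eqs. (27) and (28).

Several tools are borrowed. The reduction of a Lorentzian band to an impurity goes back to Lloyd [8] and, for correlated lattices, to Georges, Kotliar and Si [9]. The connection between shift invariance and the Cauchy law is treated by Aizenman and Warzel [10]. The use of the time derivative of the magnetization comes from the memory function method [11], and the large-degeneracy limit is modeled on the impurity theory of ref. [12]. The structure of eq. (16) appears, in approximate form and without ECF, in ref. [3].

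The paper is organized as follows. We introduce the model in §2 and define $\chi_P$ and $\chi_V$ in §3. The case $U=0$ is treated in §4, and the exact solution for $U\neq0$ is derived in §5. In §6 we study the Wilson ratio, the single band and the three-dimensional insulator. In §7 we summarize the results and their limitations. Three proofs are placed in the Appendices.

## §2. Model and Green's Function

We put $N=2J+1$ and $\mu_B=1$, and measure energies from the Fermi level. The Hamiltonian is

$$
H=\sum_{\mathbf kj}\epsilon_{\mathbf kj}c^\dagger_{\mathbf kj}c_{\mathbf kj}+\sum_{\mathbf k}f^\dagger_{\mathbf k}\hat Ef_{\mathbf k}
+\tilde V\sum_{\mathbf kj}\big(f^\dagger_{\mathbf k}\hat u_{\mathbf kj}c_{\mathbf kj}+{\rm h.c.}\big)+\frac U2\sum_in_i(n_i-1).\tag{1}
$$

Here $f$ has $N$ components and $c$ has two. The momentum runs over the reduced zone, and $j$ labels the branches of the conduction band in the extended zone. The matrix $\hat E$ contains an arbitrary time-reversal invariant ECF.

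The mixing potential is that of ref. [3], with $\tilde V^2=NV^2/2$. The $N\times2$ matrix $\hat u$ satisfies $\hat u^\dagger\hat u=1$, and $\hat P=\hat u\hat u^\dagger$ projects on the doublet with angular momentum $\pm1/2$ along the conduction momentum. The directional average of $\hat P$ is $2/N$. The field couples to $\hat M=g\hat J_z$ on the $f$ level.

In $d=\infty$ the selfenergy and the irreducible vertex are local [13]. The $f$-electron Green's function is

$$
\hat G_{\mathbf k}(\zeta)=\big[\zeta-\hat E-\hat\Sigma(\zeta)-\hat W_{\mathbf k}(\zeta)\big]^{-1},\qquad
\hat W_{\mathbf k}(\zeta)=\sum_j\frac{\tilde V^2\hat P_{\mathbf kj}}{\zeta-\epsilon_{\mathbf kj}} .\tag{2}
$$

The band structure enters only through the distribution of $\hat W_{\mathbf k}$ over the zone. We write $\langle\cdots\rangle$ for the zone average and $\hat g=\langle\hat G_{\mathbf k}\rangle$. We consider two cases.

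**(a) Constant DOS.** We retain all branches, with DOS $\rho_c$ per spin and uniformly distributed directions. The branches are taken as mutually uncorrelated, as are energies at generically separated momenta in $d=\infty$ [14]. Appendix A shows that

$$
\big\langle[\hat X-\hat W_{\mathbf k}(\zeta)]^{-1}\big\rangle=[\hat X+i\Delta]^{-1},\qquad\Delta=\pi\rho_cV^2,\tag{3}
$$

for ${\rm Im}\,\zeta>0$ and *every matrix* $\hat X$ with ${\rm Im}\,\hat X>0$. Our solution uses only (3) and the time-reversal invariance of $\hat W_{\mathbf k}$. It therefore covers other Fermi surfaces as well, of which Appendix A gives a family.

**(b) Single band.** We retain one branch, with arbitrary dispersion and $\hat E=E^f$. For a local scalar selfenergy,

$$
\hat G_{\mathbf k}=G^f+\tilde V^2(G^f)^2G^c_{\mathbf k}\hat P_{\mathbf k},\qquad
G^f=\frac1{\zeta-E^f-\Sigma},\qquad G^c_{\mathbf k}=\frac1{\zeta-\epsilon_{\mathbf k}-\tilde V^2G^f}.\tag{4}
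$$

This is the form used in ref. [3]. With a constant DOS it gives $g=G^f-i\Delta(G^f)^2$, which is (3) to first order in $\Delta$. Case (a) adds the repeated mixing with different branches.

## §3. Definition of the Pauli and Van Vleck Susceptibility

We work at $T=0$ on the imaginary axis. For $N\times N$ matrices we put $(A,B)={\rm tr}A^\dagger B$. The particle-hole propagator is the linear map

$$
\varphi(\nu;\omega)X=\big\langle\hat G_{\mathbf k}(i\nu)\,X\,\hat G_{\mathbf k}(i\nu+i\omega)\big\rangle .\tag{5}
$$

We fix the sign of the irreducible vertex by $\delta\hat\Sigma=\Gamma^I\delta\hat g$. With the integrations $\int d\nu/2\pi$ implied,

$$
\Gamma=\Gamma^I+\Gamma^I\varphi\,\Gamma,\qquad\Lambda=1+\Gamma\varphi,\qquad\chi(i\omega)=-(\hat M,\varphi\Lambda\hat M).\tag{6}
$$

As in refs. [3,15], $\chi$ is the static response ($k$-limit, $\omega=0$), $\chi_V$ is the limit $\omega\to+0$, and $\chi_P=\chi-\chi_V$.

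The two limits of (5) differ only in the window $-\omega<\nu<0$. There $\hat G_{\mathbf k}$ is dominated by its quasiparticle poles $\hat a_{\mathbf kn}/(i\nu-E_{\mathbf kn})$, and the integration over $E_{\mathbf kn}$ gives $2\pi/\omega$. Hence

$$
\varphi^\omega=\varphi^k+2\pi\delta(\nu)Q,\qquad QX=\Big\langle\sum_n\delta(E_{\mathbf kn})\,\hat a_{\mathbf kn}X\hat a_{\mathbf kn}\Big\rangle ,\tag{7}
$$

where a Kramers doublet counts as one band $n$.

Subtracting the two limits of (6), we find $\Lambda^\omega(0)=\Lambda^k(0)+\Gamma^k(0,0)Q\Lambda^\omega(0)$ and $\chi-\chi_V=(\Lambda^k(0)\hat M,Q\Lambda^\omega(0)\hat M)$. Thus

$$
\chi_V=\chi-\Big(\Lambda^k(0)\hat M,\;Q\big[1-\Gamma^k(0,0)Q\big]^{-1}\Lambda^k(0)\hat M\Big).\tag{8}
$$

This is the standard Fermi liquid decomposition [15], written in terms of static quantities. In case (a) all of these can be determined.

## §4. Magnetic Susceptibility in Case $U=0$

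We take case (a) without ECF. By (3), the $f$-DOS per orbital at the Fermi level is $\rho=\sin^2(\pi n_f/N)/\pi\Delta$, where $n_f$ is the $f$-electron number. Putting $Q=\rho\hat\beta$, we have

$$
\chi^0=\rho\,{\rm tr}\hat M^2,\qquad\chi_V^0=\rho\,\big(\hat M,(1-\hat\beta)\hat M\big).\tag{9}
$$

The residues satisfy $0\le\hat a\le1$ and $\langle\sum_n\delta(E)\hat a\rangle=\rho$. For Hermitian $X$ we have $0\le{\rm tr}(\hat aX\hat aX)\le{\rm tr}(\hat aX^2)$, so $0\le\hat\beta\le1$. The map $\hat\beta$ preserves the parity under time reversal. In an isotropic system $\hat M$ is an eigenvector, and we call its eigenvalue $\beta$. The one-sheet spherical Fermi surface of ref. [3] corresponds to $\beta=19/35$.

For $J=5/2$ the moment can never be purely intraband. If the Fermi surface consists of Kramers doublets, then whatever its shape,

$$
\bar\beta\equiv\frac{\sum_\alpha(\hat J_\alpha,\hat\beta\hat J_\alpha)}{\sum_\alpha(\hat J_\alpha,\hat J_\alpha)}\le\frac{27}{35},\qquad\alpha=x,y,z .\tag{10}
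$$

The proof is given in Appendix B.

## §5. Magnetic Susceptibility in the $d=\infty$ Limit: in Case $U\neq0$

In this section we treat case (a) with arbitrary ECF.

### 5.1 Reduction of the static quantities

Put $\hat X=\zeta-\hat E-\hat\Sigma(\zeta)$ in (3). This gives $\hat g^{-1}+\hat\Sigma=\zeta-\hat E+i\Delta$. The effective impurity of the $d=\infty$ theory is therefore the wide-band $N$-fold Anderson model with the bare $\hat E$, $U$ and $\Delta$. This remains true when a Zeeman term is added to $\hat E$.

Differentiating (3) with respect to $\hat X$, we also obtain $\varphi^kX=\hat gX\hat g$. Since $\Gamma^I$ is common to the lattice and the impurity, *$\chi$, $\Lambda^k$ and $\Gamma^k$ are exactly those of the impurity*. The same is not true of $\chi_V$, because $Q$ retains the band structure.

### 5.2 The local vertices

Let $E_a$ be the eigenvalues of $\hat E$. Let $n_a$ be the occupations of the impurity, and put $\chi_{ab}=-\partial n_a/\partial E_b$. We use the Friedel sum rule and the Ward identities of the wide-band Anderson model [16]:

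$$
\begin{gathered}
E_a+\Sigma_a(0)=\Delta\cot\pi n_a,\qquad\rho_a=\frac{\sin^2\pi n_a}{\pi\Delta},\\
\chi_{aa}=\frac{\rho_a}{z_a},\qquad\chi_{ab}=-\rho_a\rho_b\Gamma_{ab}\quad(a\ne b).
\end{gathered}\tag{11}
$$

Here $1/z_a=1-\Sigma_a'(0)$, and $\Gamma_{ab}$ is the full vertex between orbitals $a$ and $b$ at zero frequencies. Antisymmetry gives $\Gamma_{aa}=0$.

We define $sX=\hat z^{1/2}X\hat z^{1/2}$, $\tilde\Lambda=s\Lambda^k(0)$ and $\tilde U=s\Gamma^k(0,0)s$. We denote the static susceptibility map of the impurity by $\mathcal X$. The impurity conserves the electron number of each orbital channel. Hence these maps leave the diagonal matrices invariant, and each $|a\rangle\langle b|$ with $a\ne b$ is an eigenvector.

*Diagonal matrices.* Differentiating the first relation of (11) gives $\delta_{ab}+\partial\Sigma_a(0)/\partial E_b=\chi_{ab}/\rho_a$. Therefore

$$
\mathcal X_{ab}=\chi_{ab},\qquad\tilde\Lambda_{ab}=\frac{\chi_{ab}}{\chi_{aa}},\qquad
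\tilde U_{ab}=-(1-\delta_{ab})\frac{\chi_{ab}}{\chi_{aa}\chi_{bb}} .\tag{12}
$$

*Off-diagonal matrices.* To first order, an off-diagonal change of $\hat E$ is a unitary rotation. Both $\Delta$ and the interaction are invariant under it, so $\hat n$ and $\hat E+\hat\Sigma(0)$ rotate together with $\hat E$. The eigenvalue of $\mathcal X$ is then $(n_b-n_a)/(E_a-E_b)$, and that of $\Lambda^k(0)$ is $\Delta(\cot\pi n_a-\cot\pi n_b)/(E_a-E_b)$. By antisymmetry, the eigenvalue of $\Gamma^k(0,0)$ is $-\Gamma_{ab}$. Eliminating $z_a$ by (11), we find on $|a\rangle\langle b|$

$$
\mathcal X=\frac{n_b-n_a}{E_a-E_b},\qquad
\tilde\Lambda=\frac{\sin\pi(n_b-n_a)}{\pi(E_a-E_b)\sqrt{\chi_{aa}\chi_{bb}}},\qquad
\tilde U=\frac{\chi_{ab}}{\chi_{aa}\chi_{bb}} .\tag{13}
$$

For $E_a=E_b$ the limit is understood.

### 5.3 The expression for the Van Vleck susceptibility

Near the Fermi level $\hat G_{\mathbf k}=s\tilde G_{\mathbf k}$, where

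$$
\tilde G_{\mathbf k}(\zeta)=\big[\zeta-\hat z\Delta\cot\pi\hat n-\hat z^{1/2}\hat W_{\mathbf k}(\zeta)\hat z^{1/2}\big]^{-1},\qquad
z_a=\frac{\sin^2\pi n_a}{\pi\Delta\chi_{aa}} .\tag{14}
$$

This is the Green's function of a one-body problem. By (3), its local DOS at the Fermi level is $\tilde\rho={\rm diag}(\chi_{aa})$. Let $\tilde Q$ be the map (7) formed with its residues, so that $Q=s\tilde Qs$. Substitution in (8) gives

$$
\boxed{\;\chi=(\hat M,\mathcal X\hat M),\qquad
\chi_V=\chi-\big(\tilde\Lambda\hat M,\;\tilde Q\,[1-\tilde U\tilde Q]^{-1}\tilde\Lambda\hat M\big).\;}\tag{15}
$$

This is our main result. It contains all vertex corrections and the full frequency dependence of the selfenergy. The only many-body input is the set of functions $n_a(E_1,\dots,E_N)$, which is accessible to the Bethe ansatz for $U=\infty$ [17]. The ECF may have any size relative to the Kondo temperature.

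The formula simplifies when $\hat M$ commutes with $\hat E$. Put $Y=\tilde\rho\hat M-\tilde Q\hat M$. From (12),

$$
\mathcal X\hat M=\tilde\rho\hat M-\tilde\rho\,\tilde U(\tilde\rho\hat M),\qquad
\tilde\Lambda\hat M=(1-\tilde U\tilde Q)\hat M-\tilde UY .
$$

On inserting these in (15), the terms $(\tilde Q\hat M,\tilde U\tilde Q\hat M)$ and $2(\tilde Q\hat M,\tilde UY)$ cancel, and

$$
\chi_V=(\hat M,Y)-\big(Y,[1-\tilde U\tilde Q]^{-1}\tilde UY\big).\tag{16}
$$

The first term is the Van Vleck susceptibility of the renormalized bands (14).

The sign of the second term is fixed when the residual interaction is repulsive, that is, when $\chi_{ab}\le0$ for $a\neq b$. A diagonal matrix which is odd under time reversal has opposite entries on Kramers partners $a,\bar a$. The contributions of the other doublets to (12) then cancel, and $\tilde U$ multiplies the entry $a$ by $\chi_{a\bar a}/\chi_{aa}^2\le0$. Together with (13), this shows that $\tilde U\le0$ on all odd matrices. Since $\tilde Q\ge0$, the inverse in (15) exists on these matrices and $[1-\tilde U\tilde Q]^{-1}\tilde U\le0$. Thus $\chi_V\ge(\hat M,Y)$: *the vertex corrections can only increase the renormalized band value*.

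## §6. Further Analysis for $\chi$ and $\chi_V$

### 6.1 The Wilson ratio and the weight of the Van Vleck term

Without ECF, $\chi_{aa}=\rho/z$, where $\rho$ is the quantity of §4 at the same $n_f$. The $f$ part of the specific heat coefficient is $\pi^2N\rho/3z$. The Wilson ratio is therefore $R=1-\chi_{ab}/\chi_{aa}$ with $a\ne b$. The charge susceptibility is $\chi_{ch}=\sum_{ab}\chi_{ab}\ge0$, so that

$$
\chi=\frac Rz\chi^0,\qquad R=1+\frac1{N-1}\Big(1-\frac{z\chi_{ch}}{N\rho}\Big)\le\frac N{N-1}.\tag{17}
$$

The value $R=6/5$, estimated in ref. [3], is thus exact in the Kondo limit $z\chi_{ch}/\rho\to0$ of case (a).

On traceless matrices $\tilde U=-(R-1)z/\rho$. Writing $\tilde Q=(\rho/z)\hat\beta$, we obtain from (16)

$$
\boxed{\;\chi_V=\frac{\rho}{z}\Big(\hat M,\;\frac{R\,(1-\hat\beta)}{1+(R-1)\hat\beta}\,\hat M\Big).\;}\tag{18}
$$

The map $\hat\beta$ is essentially that of §4. Indeed, by (14), the Fermi surface and its doublets are determined by the kernel of $\Delta\cot(\pi n_f/N)+\hat W_{\mathbf k}(0)$, which is independent of $U$ at fixed $n_f$. The interaction enters only through the $f$ weight of a quasiparticle, $w_{\mathbf k}=(1+z\kappa_{\mathbf k})^{-1}$. Here $\kappa_{\mathbf k}\ge0$ is the value of $-\hat W'_{\mathbf k}(0)$ on the doublet. This weight tends to one as $z\to0$.

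Equation (18) has three consequences.

**(i) Ratio of the two terms.** In an isotropic system,

$$
\frac{\chi_V}{\chi_P}=\frac1R\cdot\frac{1-\beta}{\beta}.\tag{19}
$$

The band value of this ratio is reduced by exactly the Wilson ratio. As an illustration, $\beta=19/35$ and $R=6/5$ give $\chi_V/\chi=40/97$.

**(ii) Enhancement.** Let $\tilde\chi_V=(\rho/z)(\hat M,(1-\hat\beta)\hat M)$, which equals $\chi_V^0/z$ when $w_{\mathbf k}=1$. For $R\ge1$, that is for $\chi_{ch}\le N\rho/z$,

$$
\tilde\chi_V\le\chi_V\le\frac N{N-1}\,\tilde\chi_V .\tag{20}
$$

For an isolated doublet ($N=2$), $\beta$ is an average of $w_{\mathbf k}$, and $\chi_V/\chi\to0$ as $z\to0$. This is in line with the contrast between the sixfold and twofold models found in ref. [4].

**(iii) Universal bound.** For $J=5/2$ we have $0<R\le6/5$. On $0\le x\le1$, therefore,

$$
\frac{1-x}{1+(R-1)x}\ge\frac{1-x}{1+x/5},
$$

and the right side is convex and decreasing. The estimate (10) applies to the one-body problem (14). Averaging (18) over three field directions and using Jensen's inequality, we obtain

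$$
\bar\chi_V\ge\frac{8/35}{1+27/175}\,\chi=\frac{20}{101}\,\chi .\tag{21}
$$

This holds for every $U$, every filling and every Fermi surface of Kramers doublets compatible with (3).

### 6.2 A single band with arbitrary DOS in $d=\infty$

We turn to case (b), which includes the insulator. The moment of the conduction electron is neglected in ref. [3] as a small correction. In the rest of §6 we give it the value $\hat u^\dagger\hat M\hat u$, and denote the total moment by $\mathcal M$. The interaction commutes with $\mathcal M$. With $\bar P=1-\hat P$, the torque is therefore the one-body operator

$$
\tau=i[H,\mathcal M]=i\tilde V\sum_{\mathbf k}\big(c^\dagger_{\mathbf k}\hat u^\dagger_{\mathbf k}\hat M\bar P_{\mathbf k}f_{\mathbf k}-{\rm h.c.}\big).\tag{22}
$$

Let $K(i\omega)$ be its susceptibility per site. The Lehmann representation gives, in any dimension,

$$
\chi(i\omega)=\frac{K_0-K(i\omega)}{\omega^2},\tag{23}
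$$

where $K_0=K(+i0)$ is the expectation value of $[\mathcal M,[H,\mathcal M]]$ per site.

We first evaluate the bubble part of $K$ with the propagators (4). Put $C_{\mathbf k}={\rm tr}(\hat P_{\mathbf k}\hat M\bar P_{\mathbf k}\hat M)$. Since $\bar P\hat u=0$, the bubble consists of one line $G^c_{\mathbf k}$ and one line $G^f$. At $\omega=0$ it equals $-2\tilde V^2\langle C_{\mathbf k}\int\frac{d\nu}{2\pi}G^fG^c_{\mathbf k}\rangle$. The double commutator, evaluated with the mixed propagator $\tilde VG^fG^c_{\mathbf k}\hat u$, has the same value.

Let $A_{\mathbf k}$ and $\rho^f$ be the spectral functions of $G^c_{\mathbf k}$ and $G^f$. The bubble and $K_0$ then contribute $\langle C_{\mathbf k}\Pi_{\mathbf k}\rangle$ to (23), where

$$
\Pi_{\mathbf k}(i\omega)=2\tilde V^2\iint_{xy<0}dx\,dy\;\frac{A_{\mathbf k}(x)\,\rho^f(y)}{|x-y|\,[(x-y)^2+\omega^2]}\;\ge0 .\tag{24}
$$

Next we treat the vertex part. We assume isotropy, so that the directional average of $\hat P\hat M\bar P$ is $C\hat M$, with $C=16/105$ for $J=5/2$. In $d=\infty$ the vertex $\Gamma$ is independent of the fermion momenta. Each torque thus enters only through the zone average of the $ff$ block of $G\tau G$.

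Let the subscripts 1 and 2 denote the frequencies $i\nu$ and $i\nu+i\omega$, and put $g^c=\langle G^c_{\mathbf k}\rangle$. The average is

$$
i\tilde V^2G^f_1G^f_2\big\langle G^c_1\hat P\hat M\bar P-G^c_2\bar P\hat M\hat P\big\rangle=\omega\,C\,b(\nu)\hat M,\qquad
b(\nu)=\tilde V^2G^f_1G^f_2\,\frac{g^c_2-g^c_1}{i\omega}.
$$

The second torque gives the same expression with the opposite sign. Inserting the vertex part in (23), we arrive at

$$
\frac{\chi(i\omega)}{{\rm tr}\hat M^2}=C\,\langle\Pi_{\mathbf k}(i\omega)\rangle-C^2\iint\frac{d\nu\,d\nu'}{(2\pi)^2}\,b(\nu)\,\Gamma(\nu,\nu';\omega)\,b(\nu'),\tag{25}
$$

where $\Gamma$ is the vertex in the channel of $\hat M$. The limit $\omega\to+0$ gives $\chi_V$.

Equation (25) is exact in $d=\infty$ for any DOS and $U$. The term explicitly linear in $C$ is positive and requires only one-particle spectra. All vertex corrections carry the factor $C^2$.

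If $\langle A_{\mathbf k}\rangle$ is replaced by a constant $\rho_c$, then $\langle\Pi_{\mathbf k}(0)\rangle=\rho_c\tilde V^2\int\rho^f(y)\,dy/y^2=\rho_c\tilde V^2G^f(0)^2/z$. This is the estimate $\chi_V^0/z$ of ref. [3], and (25) displays everything by which the true value differs from it.

### 6.3 The insulator in $d=3$

Equations (22) and (23) do not rely on the local approximation. We apply them to the three-dimensional insulator, in which the lower hybridized band is full. We let $J$ grow with $\tilde V$, $U$, $E^f$ and $\epsilon_{\mathbf k}$ fixed. In Appendix C we prove the following statements, in each order of perturbation theory about the band insulator.

- The vertex part of $K$ and the momentum dependence of the selfenergy contribute $O(J^{3/2})$ to $\chi_V$, whereas $C_{\mathbf k}$ is of order $J^2$.
- The remaining selfenergy is a scalar, and it vanishes at negative imaginary times.

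Consequently

$$
\chi_V=\langle C_{\mathbf k}\Pi_{\mathbf k}(0)\rangle+O(J^{3/2}),\tag{26}
$$

and $\rho^f$ has weight only at positive energies. The selfenergy keeps its full frequency dependence.

As usual in Fermi liquid theory, we identify the summed series with the physical selfenergy, so that $\rho^f\ge0$. For $x<0$, put

$$
F(x)=-G^f(x)=\int_0^\infty\frac{\rho^f(y)\,dy}{y-x}.
$$

The function $x+\tilde V^2F(x)$ is increasing. Thus the occupied part of $A_{\mathbf k}$ is a single pole $E_{\mathbf k}$, determined by $\epsilon_{\mathbf k}-E_{\mathbf k}=\tilde V^2F(E_{\mathbf k})$. Its residue is $1-w_{\mathbf k}=[1+\tilde V^2F'(E_{\mathbf k})]^{-1}$. To leading order in $J$, eqs. (24) and (26) give

$$
\chi_V=\tilde V^2\big\langle C_{\mathbf k}\,(1-w_{\mathbf k})\,F''(E_{\mathbf k})\big\rangle .\tag{27}
$$

The Schwarz inequality gives $FF''\ge2F'^2$. Moreover $F'=F^2/z(x)$, where $1/z(x)=1-\Sigma'(x)$. Hence

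$$
\boxed{\;\chi_V\ge\Big\langle\frac1{z(E_{\mathbf k})}\cdot\frac{2C_{\mathbf k}w_{\mathbf k}(\epsilon_{\mathbf k}-E_{\mathbf k})}{\tilde V^2}\Big\rangle .\;}\tag{28}
$$

The second factor is the band expression for the Van Vleck term. Equality holds when $\rho^f$ is a single pole, which is the mean-field assumption. The frequency dependence of $z$, therefore, cannot bring $\chi_V$ below the band expression enhanced by $1/z(E_{\mathbf k})$.

For a flat isotropic band, $d\epsilon=dE/(1-w)$, and (27) can be integrated:

$$
\chi_V=C\,{\rm tr}\hat M^2\,\Big[\frac{\rho_c\tilde V^2F(x)^2}{z(x)}\Big]_{x=E_{\rm bottom}}^{x=E_{\rm top}} .\tag{29}
$$

The upper limit has the form of the approximate insulating formula of ref. [3].

## §7. Discussions

We summarize the results for the two cases.

**(i) Metallic case.** For a constant DOS, eq. (15) gives $\chi_V$ exactly in $d=\infty$, for the physical degeneracy and arbitrary $U$ and ECF. Neither approximate relation of ref. [3] is needed. Without ECF, the enhancement is pinned between $1/z$ and $1.2/z$ in the sense of (20). The Van Vleck term then carries a fixed minimum share of $\chi$, by (21). The solution is possible because the static response is local, while the Fermi surface enters only through the finite matrix $\tilde Q$.

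**(ii) Insulating case.** The identity (25) holds for any DOS in $d=\infty$. At large $J$ its first term becomes exact in three dimensions, and the mean-field enhancement is a lower bound.

The limitations are as follows. Equation (15) relies on the condition (3), which excludes a gap and is not satisfied by a single finite band. It also uses the established Fermi liquid relations (11) of the impurity. For a single band at $J=5/2$, we have not bounded the second term of (25). In $d=3$ our estimates hold order by order, and we have not proved that the series converges at strong coupling.

Two problems remain for future work. One is to bound the vertex term of (25) at finite $J$. The other is to include the Hund coupling, which breaks the unitary invariance used in (13) and (22).

## Appendix A: Proof of (3)

Suppose that the distribution of $\hat W_{\mathbf k}$ over the zone has two properties.

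- It is unchanged by $\zeta\to\zeta+t$ for real $t$.
- $\hat W_{\mathbf k}(iy)\to-i\Delta$ in probability as $y\to\infty$.

Fix $\hat X$ with ${\rm Im}\hat X\ge\eta>0$. In the upper half plane ${\rm Im}\hat W_{\mathbf k}\le0$, so the inverse in (3) is analytic in $\zeta$ and its norm is at most $1/\eta$. Its average is thus analytic and, by the first property, independent of ${\rm Re}\,\zeta$. It is therefore constant. The second property and bounded convergence give the value $[\hat X+i\Delta]^{-1}$.

In case (a) we take $2D\rho_c$ independent branches, each uniform on $[-D,D]$, and let $D\to\infty$. The levels then form a Poisson sequence of density $\rho_c$, which is invariant under energy shifts. Shifting the cutoff by $t$ changes $\hat W$ by terms whose mean and variance vanish in this limit. This proves the first property.

The mean of $\hat W(iy)$ is $-i\pi\rho_cV^2$. Its variance, summed over matrix elements, is $2\tilde V^4\rho_c\int d\epsilon/(\epsilon^2+y^2)=O(1/y)$. This proves the second property.

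A further family is given by finitely many wide Lorentzian bands, for which $\hat W_{\mathbf k}=\sum_jx_{\mathbf kj}\hat\Delta_j$. Here the $x_{\mathbf kj}$ are independent standard Cauchy variables, and the $\hat\Delta_j\ge0$ are arbitrary time-reversal invariant matrices with sum $\Delta$. The inverse in (3) is bounded and analytic for ${\rm Im}\,x_j\le0$. Contour integration replaces each $x_j$ by $-i$, which gives (3). In this family $w_{\mathbf k}=1$ exactly.

## Appendix B: Proof of (10)

A residue on the Fermi surface is positive, time-reversal invariant and of rank two. Hence $\hat a=wP$, where $0\le w\le1$ and $P$ projects on a Kramers doublet.

Decompose $P$ into multipoles $P_L$. Only even $L$ occur, and $P_0=1/3$. Thus $(P_2,P_2)+(P_4,P_4)=2-2/3=4/3$. The map $\sum_\alpha[\hat J_\alpha,[\hat J_\alpha,\cdot\,]]$ has the eigenvalue $L(L+1)$ on $P_L$. Therefore

$$
\sum_\alpha{\rm tr}(P\hat J_\alpha P\hat J_\alpha)=2J(J+1)-\frac12\sum_LL(L+1)(P_L,P_L)\le\frac{35}2-3\cdot\frac43=\frac{27}2 .
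$$

Since $w^2\le w$ and ${\rm tr}\,\hat a=2w$, it follows that

$$
\sum_\alpha{\rm tr}(\hat a\hat J_\alpha\hat a\hat J_\alpha)\le\frac{27}{35}\,J(J+1)\,{\rm tr}\,\hat a .
$$

Averaging over the Fermi surface, with $\langle\sum_n\delta(E)\hat a\rangle=\rho$, we obtain (10).

## Appendix C: Proof of (26)

We expand about a $U=0$ insulator with an empty level $\tilde E>0$, treating $E^f-\tilde E$ as a two-point vertex. We use $\hat P_{-\mathbf k}=\hat P_{\mathbf k}$ and $\langle\hat P_{\mathbf k}\rangle\le\lambda/N$, with $\lambda$ independent of $J$. The latter holds because the directions of $\mathbf k$ in a three-dimensional zone have a bounded density.

In imaginary time, the bare $f$ propagator is

$$
-\theta(t)e^{-\tilde Et}\,\hat1+p_{\mathbf k}(t)\hat P_{\mathbf k}.\tag{C1}
$$

Because of the gap, $p_{\mathbf k}(t)$ and the other scalar propagators decay exponentially, uniformly in $\mathbf k$ and $J$. By (23), $\chi_V=\frac12\int t^2K(t)\,dt$.

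We insert (C1) and $\bar P=1-\hat P$ in a connected diagram for $K$. Each resulting term is an absolutely convergent integral of scalar functions, multiplied by one orbital trace for each closed fermion loop. It remains to estimate the traces.

**(1) No loop produces a factor $N$.** A loop without a projector is a closed chain of functions $\theta(t)$, and it vanishes. A loop containing a projector has a trace of modulus at most 2, times $\|\hat M\|$ for each torque on it.

**(2) Independent projectors are small.** The momentum of each fermion line is a nonzero combination of the loop momenta, with coefficients $0,\pm1$. Two lines therefore have either the same momentum up to sign, or independent and uniformly distributed momenta. For independent $\mathbf p,\mathbf p'$ and a fixed matrix $A$,

$$
\big\langle\|\hat P_{\mathbf p}A\hat P_{\mathbf p'}\|^2\big\rangle\le\big\langle{\rm tr}\,\hat P_{\mathbf p}A\hat P_{\mathbf p'}A^\dagger\big\rangle\le\frac{2\lambda\|A\|^2}{N}.\tag{C2}
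$$

If a loop contains two projectors with independent momenta, it contains two consecutive ones with this property. They are separated only by $A=1$, $\hat M$ or $\hat M^2$. By (C2), the term is $O(\|\hat M\|^2N^{-1/2})=O(J^{3/2})$.

**(3) Vertex corrections.** Each torque, with its conduction leg, supplies a factor $\hat P_{\mathbf k}\hat M\bar P_{\mathbf k}$ or its adjoint.

Suppose first that the two torques lie on different loops. If all projectors on one of these loops have momentum $\pm\mathbf k$, its trace vanishes because $\bar P_{\mathbf k}\hat P_{\mathbf k}=0$. Otherwise step (2) applies.

Suppose next that they lie on the same loop. Their momenta are independent unless removing the two torques disconnects the diagram. In that case the diagram is a bubble of two dressed propagators. Thus every vertex correction is $O(J^{3/2})$.

**(4) Selfenergy.** Consider an irreducible selfenergy insertion in this bubble. Each of its internal lines has a momentum independent of $\mathbf k$. If its open line carries a projector, step (2) applies again.

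In the remaining insertions, the open line consists only of the first term of (C1). This term is site-diagonal, proportional to $\hat1$, and propagates forward in time. These insertions therefore sum to a momentum-independent scalar $\Sigma(t)$ which vanishes for $t<0$. Each of them has a limit as $J\to\infty$, since every closed-loop trace either equals 2 or tends to zero by (C2).

The surviving bubble is thus built from the propagators (4). Its contribution is (24), which proves (26).
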